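\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{A Short Proof of the Gishboliner--Sudakov\\ Theorem on Chordal Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s and Laskar asked for the number $f(n,m)$ of edges that can be guaranteed in a chordal subgraph of an $n$-vertex graph with $m$ edges. Gishboliner and Sudakov found $f(n,m)$ up to an error of $O_k(\sqrt n)$ when $m$ lies between the Tur\'an numbers $t_k(n)$ and $t_{k+1}(n)$. By separate arguments they found the exact value for $m\le t_3(n)+1$, confirming a conjecture of Erd\H{o}s, Gy\'arf\'as, Ordman and Zalcstein. We give one short proof of all these results. It also reduces the error to $O(k^2)$ and gives the exact value for all $m\le t_4(n)$.
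\end{abstract}

\section{Introduction}
Many extremal problems ask how large a well-structured subgraph is forced by a given number of edges. The natural thresholds in such problems come from the Tur\'an graph $T_k(n)$, the balanced complete $k$-partite graph on $n$ vertices, whose number of edges is denoted by $t_k(n)$. Here the subgraphs of interest are the \emph{chordal} ones, those in which every induced cycle is a triangle. Write $f(n,m)$ for the minimum, over all graphs $G$ with $n$ vertices and $m$ edges, of the largest number of edges in a chordal subgraph of $G$.

This function was first studied by Erd\H{o}s and Laskar \cite{EL}. Erd\H{o}s, Gy\'arf\'as, Ordman and Zalcstein \cite{EGOZ} proved that $f(n,t_2(n)+1)=3n/2-1$ for even $n$, and raised the corresponding problem for $t_3(n)+1$ edges. Gishboliner and Sudakov \cite{GS} solved that problem and found the asymptotics of $f$ in general.

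\begin{theorem}[Gishboliner and Sudakov]\label{thm:GS}
If $k\ge1$ and $t_k(n)<m\le t_{k+1}(n)$, then, with $a=m-t_k(n)$,
$$
f(n,m)=(k-1/k)n+\sqrt{2(k+1)a/k}-\binom{k+1}{2}+O_k(\sqrt n).
$$
Moreover, $f(n,t_3(n)+1)=3n-\lceil n/3\rceil-4$ for all $n\ge4$.
\end{theorem}

They proved the first assertion by an induction which removes forests of order about $\sqrt n$. The second took a long case analysis, and they asked for a shorter proof. Two further arguments in \cite{GS} give exact results for $k=1$ and $k=2$. A note added to \cite{GS} reports that Hunter reduced the error to $O_k(1)$ in the case $a=1$.

We obtain all of these results from a single statement. Given $k\geq 1$ and $m>t_k(n)$, let $p$ be the least positive integer such that
$$
t_{k+1}(p)-t_k(p)\ \ge\ a:=m-t_k(n),
$$
and put
$$
g_k(n,m):=kn-\binom{k+1}{2}-\left\lfloor\frac{n-p}{k}\right\rfloor .
$$
Set $c_k=0$ for $k\le3$ and $c_k=(k-2)(k+1)$ for $k\ge4$.

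\begin{theorem}\label{thm:main}
If $k\ge1$ and $t_k(n)<m\le t_{k+1}(n)$, then
$$
g_k(n,m)-c_k\ \le\ f(n,m)\ \le\ g_k(n,m).
$$
In particular, $f(n,m)=g_k(n,m)$ for $k\le3$.
\end{theorem}

The upper bound comes from the construction of \cite{GS}, a complete $k$-partite graph with a complete bipartite graph placed in one class. Our contribution is the proof of the lower bound.

\subsection{Proof ideas}
A chordal graph stays chordal when a new vertex is joined to a clique. In particular, the edges meeting a $(k+1)$-clique $Q$ form a chordal graph. So if $G$ has no large chordal subgraph, then some $v\in Q$ has small degree. We can delete $v$ and later restore it with $k$ edges, provided that the chordal graph found in the meantime contains the clique $Q-v$. This use of degree sums goes back to \cite{EGOZ}, and prescribing a clique is the idea behind the exact results in \cite{GS}.

To keep the clique $Q-v$, we extend it to the next $(k+1)$-clique and repeat. This walk gets stuck at a $k$-clique $K$ with no common neighbour. We then delete $K$, as in Tur\'an's proof of his theorem \cite{Turan}, and start a new walk.

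The question is how to restore $K$. It can be attached with $k^2-1$ edges to any $(k+1)$-clique whose vertices have $k-1$ neighbours each in $K$, and this is exactly the rate $k-1/k$ that we need. A vertex with fewer neighbours in $K$ may make the attachment worse. We record this as a \emph{debt} of the vertex, which is subtracted from its degree from then on. If a walk starts at a clique of large degree sum, then the debt it creates is at most proportional to its length, and this costs only a constant in the final bound. For $k\le3$ it costs nothing, because the edges missing at $K$ pay for the whole debt.

\vspace{0.25cm}
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:GS} the short deduction of Theorem~\ref{thm:GS}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Fix $k\geq 1$. For a function $\varphi$ on vertices and a vertex set $S$, write $\varphi(S)=\sum_{u\in S}\varphi(u)$. Removing from $T_k(N)$ a vertex of a largest class, or one vertex of each class, shows that
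\begin{align}
t_k(N)-t_k(N-1)&=N-\lceil N/k\rceil &&(N\ge1),\label{eq:one}\\
t_k(N)-t_k(N-k)&=\tbinom k2+(k-1)(N-k)&&(N\ge k).\label{eq:k}
\end{align}
For $j\in\mathbb Z$ let $\lambda(j)=\lceil \frac jk\rceil-\lceil\frac j{k+1}\rceil$. Then $\lambda(j)\ge0$ for $j\ge0$ and $\lambda(j)\le0$ for $j\le0$. The definition and \eqref{eq:one} also give
\begin{equation}\label{eq:lambda}
\lambda\big(j+k(k+1)\big)=\lambda(j)+1,\qquad
\sum_{j=1}^{y}\lambda(j)=t_{k+1}(y)-t_k(y).
\end{equation}
In particular, $t_{k+1}(y)-t_k(y)$ is nondecreasing in $y$.

We first check the upper bound, following \cite{GS}. Note that $k+1\le p\le n$, and let $s=\lfloor (n-p)/k\rfloor$. Start with $T_{k+1}(n-ks)$, with classes $A,B,Y_1,\dots,Y_{k-1}$, and with an empty class $C$. Then, $s$ times, add one vertex to each of $C,Y_1,\dots,Y_{k-1}$. Vertices in different classes are adjacent, except that there are no edges between $C$ and $A\cup B$. Each time we add a $k$-clique in which every earlier vertex has exactly $k-1$ neighbours. By \eqref{eq:k} and $n-ks\ge p$, the final graph has
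$$
t_k(n)+t_{k+1}(n-ks)-t_k(n-ks)\ \ge\ m
$$
edges. A chordal subgraph induces a forest on the union of any two of the $k+1$ independent sets $A,B\cup C,Y_1,\dots,Y_{k-1}$. In the forest on the first two sets, the $s$ vertices of $C$ are isolated. Summing over all pairs, the subgraph has at most $kn-\binom{k+1}2-s=g_k(n,m)$ edges. Discarding surplus edges gives $f(n,m)\le g_k(n,m)$.

The lower bound does not need the assumption $m\le t_{k+1}(n)$.

\begin{theorem}\label{thm:lower}
Every graph with $n$ vertices and $m>t_k(n)$ edges has a chordal subgraph with at least $g_k(n,m)-c_k$ edges.
\end{theorem}

Two lemmas prepare the proof. The first supplies the start of a walk. It uses the greedy method of Edwards \cite{Edwards} and Faudree \cite{Faudree}, and its case $h=d$ is contained in \cite[Theorem 1]{BN}.

\begin{lemma}\label{lem:start}
Let $G$ be a graph on $n$ vertices, and let $h:V(G)\to\mathbb Z$ satisfy $h(u)\le d(u)$ for all $u$. If $h(V(G))>2t_k(n)$, then some $k$-clique $K$ has $h(K)>(k-1)n$.
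\end{lemma}
\begin{proof}
Start with $U=V(G)$. For $i=1,\dots,k$, as long as $U\ne\emptyset$, choose $x_i\in U$ maximizing $h$. Counting itself, $x_i$ has at most $n-h(x_i)$ non-neighbours. Remove from $U$ a set $S_i$ of size $\min\{n-h(x_i),|U|\}$ which contains all non-neighbours of $x_i$ in $U$. The vertices $x_i$ form a clique, and $h(u)\le h(x_i)\le n-|S_i|$ for $u\in S_i$. If $U$ ends up empty, then $h(V(G))\le\sum_i|S_i|(n-|S_i|)\le2t_k(n)$, a contradiction. So all of $x_1,\dots,x_k$ are defined, and $\sum_{i=1}^k(n-h(x_i))=\sum_{i=1}^k|S_i|<n$.
\end{proof}

The second lemma restores the clique at which a walk ends. For a $k$-clique $K$ and a vertex $u\notin K$, let $z_K(u)=k-1-e(u,K)$. Put $\gamma=1$ if $k\le3$ and $\gamma=k-1$ otherwise, so that $c_k=(\gamma-1)(k+1)$. For $k=3$ and $z_K(Q)=0$, the attachment below occurs in one of the cases of \cite[Section 4]{GS}.

\begin{lemma}\label{lem:attach}
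Let $H$ be a chordal subgraph of $G$ containing a $(k+1)$-clique $Q$. Let $K$ be a $k$-clique of $G$ which is disjoint from $V(H)$ and has no common neighbour in $Q$. Then $H$ extends to a chordal subgraph of $G$ on $V(H)\cup K$ which contains the clique $K$ and has at least $e(H)+k^2-1-\gamma z_K(Q)$ edges.
\end{lemma}
\begin{proof}
Given an ordering $x_1,\dots,x_k$ of $K$, let $Q_j$ be the set of common neighbours of $x_1,\dots,x_j$ in $Q$. For $j=1,\dots,k$, join $x_j$ to $\{x_1,\dots,x_{j-1}\}\cup Q_j$. This set is a clique of the graph built so far, because $Q_1\supseteq Q_2\supseteq\cdots$. Hence the result is chordal.

Let $\mu=z_K(Q)\ge0$. There are $k+1+\mu$ non-edges between $K$ and $Q$. Order $K$ by increasing number of non-neighbours in $Q$. For $j<k$, the first $j$ vertices meet at most $\lfloor j(k+1+\mu)/k\rfloor\le j+\mu$ of these non-edges. So $|Q_j|\ge k+1-j-\mu$, and $x_j$ brings at least $k-\mu$ edges. As $x_k$ brings $k-1$ edges, we add at least $k^2-1-(k-1)\mu$ in all.

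This suffices unless $k=3$ and $\mu>0$. In that case order $K$ uniformly at random. A vertex $u\in Q$ with $z_K(u)=0,1,2$ lies on average in $1,\frac13,0$ of the sets $Q_j$, respectively. This is at least $1-z_K(u)$, with strict inequality if $z_K(u)>0$. So some ordering adds more than $3+(4-\mu)$ edges, that is, at least $8-\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $G$ be the given graph, and write the number of edges of its largest chordal subgraph as $kn-\binom{k+1}2-q$, where $q\in\mathbb Z$. We must show that $q-c_k\le (n-p)/k$.

We maintain an induced subgraph $R$ of $G$ and an integer debt $w(u)\ge0$ for each $u\in V(R)$. Initially $R=G$ and $w=0$. At every moment, put
$$
N=|V(R)|,\qquad h(u)=d_R(u)-w(u),\qquad \Phi=e(R)-w(V(R))-t_k(N).
$$
Thus $\Phi=a$ at the start. A \emph{round} consists of the following operations.
\begin{enumerate}
\item Choose a $k$-clique $K$ of $R$ with $h(K)>(k-1)N$.
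\item While $K$ has a common neighbour $u$ in $R$, make a \emph{step}: let $Q=K\cup\{u\}$, choose $v\in Q$ minimizing $h$, delete $v$ from $R$, and replace $K$ by $Q\setminus\{v\}$.
\item \emph{Close} the round: delete $K$ from $R$, and increase the debt of each remaining vertex $u$ by $\gamma z_K(u)\ge0$.
\end{enumerate}
If $\Phi>0$ then $h(V(R))=2e(R)-w(V(R))>2t_k(N)$, so Lemma~\ref{lem:start} allows us to begin a round. Perform rounds until one of them ends with $\Phi\le0$. This must happen, since $R$ keeps shrinking. We bound the decrease of $\Phi$ in each closing and in each step.

\begin{claim}\label{claim:close}
Closing a round which had $\ell$ steps decreases $\Phi$ by at most $(\gamma-1)\ell$.
\end{claim}
\begin{proof}
In a step we have $h(Q\setminus\{v\})\ge h(K)$ before $v$ is deleted. The deletion lowers $h(Q\setminus\{v\})$ by $k$ and $(k-1)N$ by $k-1$. So $h(K)-(k-1)N$, which starts positive, drops by at most $1$ per step. Just before the closing, we therefore have
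$$
z:=z_K(V(R)\setminus K)=(k-1)N-d_R(K)\le(k-1)N-h(K)\le\ell .
$$
Deleting $K$ removes $\binom k2+(k-1)(N-k)-z$ edges, so by \eqref{eq:k} it increases $e(R)-t_k(N)$ by $z$. The total debt increases by at most $\gamma z$.
\end{proof}

\begin{claim}\label{claim:step}
A step which is preceded by $i$ steps, counted over all rounds, decreases $\Phi$ by at most $\lambda(n-kq-i)$.
\end{claim}
\begin{proof}
Consider the moment of this step when $Q$ and $v$ have been chosen. Let $r$ be the number of rounds closed so far, so that $n=N+i+kr$. The edges of $R$ meeting $Q$ form a chordal graph on $V(R)$ with $d_R(Q)-\binom{k+1}2$ edges. We extend it by restoring the deleted vertices in reverse order of deletion.

A clique $K'$ deleted in a closing had no common neighbour among the remaining vertices, so we can attach it to $Q$ by Lemma~\ref{lem:attach}. The $r$ such cliques together bring at least $(k^2-1)r-w(Q)$ edges, by the definition of the debts. A vertex $v'$ deleted in a step with $(k+1)$-clique $Q'$ is joined to $Q'\setminus\{v'\}$, which brings $k$ edges and restores the clique $Q'$. This preserves chordality: the set $Q'\setminus\{v'\}$ either lies in the $(k+1)$-clique of the following step or is the clique deleted in the following closing, so all its edges are already present.

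By the definition of $q$, we obtain $kn-q\ge h(Q)+ki+(k^2-1)r$. Put $b=q-r$ and $j=N-kb=n-kq-i$. The inequality becomes
$$
h(Q)\le kN-b=(k+1)(N-b)-j .
$$
Hence $h(v)\le N-b-\lceil\frac j{k+1}\rceil$. By \eqref{eq:one}, deleting $v$ decreases $\Phi$ by
$$
h(v)-\big(N-\lceil N/k\rceil\big)=h(v)-\big(N-b-\lceil j/k\rceil\big),
$$
which is at most $\lambda(j)$.
\end{proof}

Let $L$ be the total number of steps, and let
$$
y=n-k(q-c_k)=n-kq+(\gamma-1)k(k+1).
$$
Since $\Phi$ decreases by at least $a$ overall, the two claims and \eqref{eq:lambda} give
$$
a\le\sum_{i=0}^{L-1}\big(\lambda(n-kq-i)+\gamma-1\big)=\sum_{i=0}^{L-1}\lambda(y-i)\le\sum_{1\le j\le y}\lambda(j).
$$
As $a\ge1$, it follows that $y\ge1$ and $a\le t_{k+1}(y)-t_k(y)$. So $y\ge p$, which is the required inequality $q-c_k\le(n-p)/k$.
\end{proof}

\section{Proof of Theorem \ref{thm:GS}}\label{sec:GS}
Since $t_k(y)=\frac{k-1}{2k}y^2+O(k)$, we have $t_{k+1}(y)-t_k(y)=\frac{y^2}{2k(k+1)}+O(k)$. Taking $y=p-1$ and $y=p$ gives
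$$
(p-1)^2-O(k^3)\le 2k(k+1)a\le p^2+O(k^3).
$$
Thus $p/k=\sqrt{2(k+1)a/k}+O(\sqrt k)$, and Theorem~\ref{thm:main} yields
$$
f(n,m)=(k-1/k)n+\sqrt{2(k+1)a/k}-\binom{k+1}2+O(k^2).
$$
For $k=3$ and $a=1$ we have $p=4$, so
$$
f(n,t_3(n)+1)=3n-6-\lfloor (n-4)/3\rfloor=3n-\lceil n/3\rceil-4 .
$$
This proves both assertions.\qed

\section{Concluding remarks}
For $k=1$, Theorem~\ref{thm:main} reads $f(n,m)=p-1$, which is \cite[Theorem 1.4]{GS}. For $k\ge2$, Gishboliner and Sudakov conjectured that $f(n,m)=kn-\binom{k+1}2-\max(t-r)$, where the maximum is over $0\le t\le n$ and $r\ge0$ with $t_{k-1}(n-t)+t(n-t)+t_2(r)\ge m$. They proved this for $k=2$ \cite[Theorem 1.5]{GS}.

Their expression equals $g_k(n,m)$. Indeed, for $r\le t$ the left-hand side of the constraint counts the edges of a graph with classes $A,B,C,Y_1,\dots,Y_{k-1}$ joined as in Section~\ref{sec:main}, where $|A\cup B|=r$ and $|C|=t-r$. Our choice of sizes there attains $t-r=\lfloor(n-p)/k\rfloor\ge0$. Conversely, given such a graph with at least $m$ edges, delete one vertex from each of $C,Y_1,\dots,Y_{k-1}$, and repeat until $C$ is empty. By \eqref{eq:k} the excess over the Tur\'an number is preserved, so the graph never becomes $k$-partite and no $Y_i$ runs out. What remains is $(k+1)$-partite, whence $n-k(t-r)\ge p$. So Theorem~\ref{thm:main} reproves the conjecture for $k=2$, settles it for $k=3$, and confirms it up to an additive error smaller than $k^2$ in general.

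We have not determined the exact value for $k\ge4$. Our proof would give it for any $k$ for which Lemma~\ref{lem:attach} holds with $\gamma=1$, that is, for which $K$ can always be attached with $e(K,Q)$ new edges. This fails for large $k$. In a chordal graph, the neighbourhoods in $Q$ of the vertices of $K$ must be nested. If the edges between $K$ and $Q$ are random with density $2/3$, such a nested system typically has only $o(k^2)$ edges, and $\binom k2+o(k^2)<e(K,Q)$. The full conjecture therefore seems to require a more careful choice of the cliques visited by the walks.

\end{document}
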